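\documentclass[11pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amssymb,mathtools,microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{propD}{Proposition D}
\newtheorem*{propE}{Proposition E}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Ga}{\mathbb G_{\mathrm a}}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
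\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cS}{\mathcal S}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\covol}{covol}
\title[Amalgamation of algebraic groups]{Bergman's amalgamation problem for algebraic groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the amalgamation bases among linear algebraic groups over an
algebraically closed field of any characteristic. They are the finite groups
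and the reductive groups whose Weyl group acts irreducibly on the real span
of the cocharacters. In particular, every simple algebraic group is a base.
More generally, two affine group schemes of finite type amalgamate over a
reductive subgroup scheme if and only if they carry norms on cocharacters
that agree on it. For two reductive groups we give a criterion that is valid
over an arbitrary subgroup.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Given two groups with a common subgroup, one would like to place both in a
third group of the same kind without separating the two copies of the
subgroup. For finite groups this is always possible \cite{Neumann}.
G.~M. Bergman showed that it can fail for compact groups, and asked whether
it is possible over $S^1$ or $\SU(n)$ \cite[Question~20]{Bergman}. A.~Thom
recently proved that it is possible over $S^1$, $\SU(2)$ and $\SO(3)$
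\cite{Thom}. We treat the problem for algebraic groups, and determine in
every characteristic the groups over which amalgamation is always possible.

Two difficulties arise beyond the case of the circle. In higher rank,
characters have to be matched on a whole torus, and this is not always
possible. In positive characteristic, matching characters is not enough,
because a character does not determine a module. We overcome the first
difficulty by an induction on lattices, followed by the Hermitian
Positivstellensatz of D.~W. Catlin and J.~P. D'Angelo \cite{CD}. For the
second we use Steinberg modules and the cohomological finite generation
theorem of A.~Touz\'e and W.~van der Kallen \cite{TvdK}.

We fix an algebraically closed field $k$ of characteristic $p\ge0$.
A \emph{group} is an affine group scheme of finite type over $k$, and a
\emph{linear algebraic group} is a smooth one. Subgroups are closed subgroup
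schemes, and embeddings are closed immersions. A finite-dimensional module is
\emph{faithful} if it defines an embedding. We call $H$ \emph{reductive} if
the identity component of $H_\red$ is reductive, so that $H$ may be
disconnected or nonreduced.

An \emph{amalgam} of two groups $A,B$ over a common subgroup $H$ is a pair of
embeddings of $A$ and $B$ in one group that agree on $H$. That group can be
taken to be $\GL_d$. Hence an amalgam exists precisely when $A$ and $B$ have
faithful modules that are isomorphic over $H$. A linear algebraic group $H$
is an \emph{amalgamation base} if any two linear algebraic groups containing
$H$ have an amalgam over $H$.

A \emph{norm} on a group $A$ is a real function $Q$ on the set of
cocharacters $\Gm\to A$ that is invariant under conjugation by $A(k)$ and
restricts to a positive definite quadratic form on $X_*(T)\otimes\R$ for a
maximal torus $T$. Such functions are familiar from the theory of instability
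\cite{Kempf}. The \emph{trace form} $Q_V$ of a module $V$ assigns to a
cocharacter the sum of the squares of its weights on $V$. It is a norm if $V$
is faithful.

\medskip

We prove three theorems.

\begin{thmA}
Let $H$ be a reductive subgroup of two groups $A$ and $B$. Then $A$ and $B$
have an amalgam over $H$ if and only if they carry norms that agree on the
cocharacters of $H$.
\end{thmA}

The condition is a finite problem of linear algebra over $\R$, whatever the
characteristic of $k$. It involves neither the extensions between $H$-modules
nor the infinitesimal structure of $H$.

\begin{thmB}
Let $H$ be a linear algebraic group with maximal torus $T$. Then $H$ is an
amalgamation base if and only if $H$ is finite, or $H$ is reductive and
$N_H(T)$ acts irreducibly on $X_*(T)\otimes\R$. The connected amalgamation
bases are therefore the trivial group, $\Gm$, and the almost simple groups.
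\end{thmB}

When $A$ and $B$ are reductive, no hypothesis on $H$ is needed. Embed $H$
diagonally in $A\times B$. A \emph{test variety} is an affine
$(A\times B)$-variety, possibly reducible, with a point fixed by $H$. A
cocharacter $(\lambda,\mu)$ of $A\times B$ is \emph{forced} if it has a fixed
point in every test variety.

\begin{thmC}
Let $H$ be any common subgroup of two reductive linear algebraic groups $A$
and $B$. They have an amalgam over $H$ if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is a test variety on which $A$ and $B$ each act with trivial
scheme-theoretic stabilizers, and
\item there are norms with $Q_A(\lambda)=Q_B(\mu)$ for every forced
cocharacter $(\lambda,\mu)$.
\end{enumerate}
\end{thmC}

In characteristic zero, both conditions can be read off from a minimal
reductive subgroup of $A\times B$ containing $H$; see Remark~\ref{rem:hull}.

\medskip

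To prove Theorem~A, we first realize the two norms, up to a common factor, as
trace forms of faithful modules $V$ and $W$ of the same dimension $m$. We
then compose with representations of $\GL_m$. For a $\GL_m$-module $M$, let
$M(V)$ be its pullback along the representation on $V$. The first step
matches characters.

\begin{propD}
Let $V,W$ be faithful $m$-dimensional modules for a reductive group $H$, with
$Q_V=Q_W$. There is a faithful $\GL_m$-module $M$ such that $M(V)$ and $M(W)$
have the same composition factors over $H_\red$.
\end{propD}

Here and below, composition factors are counted with multiplicity.
Proposition~D amounts to finding a finitely supported positive measure on
$\Z^m$ whose images under certain pairs of projections coincide. A wide
Gaussian solves this problem up to an exponentially small error, since the
trace forms agree. We show that the error can be cancelled exactly by adding
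further positive mass. The Catlin--D'Angelo theorem, applied on a smooth
compactification of $\GL_m(\C)$, then turns the measure into a character.

For $p=0$ this finishes the proof. For $p>0$ it does not: the faithful
$\SL_2$-module $k^2\oplus\Sym^p(k^2)$ and its dual have the same character
and are not isomorphic. The second step shows that every such difference
disappears in a larger general linear group.

\begin{propE}
Let $V,W$ be faithful $m$-dimensional modules for a reductive group $H$, with
the same composition factors over $H_\red$. There is a faithful
$\GL_m$-module $M$ such that $M(V)\cong M(W)$ as $H$-modules.
\end{propE}

\medskip

The idea of matching characters by composing representations, and the use of
invariant metrics as obstructions, are Bergman's \cite{Bergman}. M.~Joswig,
M.~Kummer, A.~Thom and C.~H. Yun studied the resulting linear programs for
circles in $\SU(3)$ \cite{JKTY}. The closest earlier work is \cite{Thom}.
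From it we take the idea of deducing Schur positivity from the
Catlin--D'Angelo theorem, which is applied there to an explicit product of
binomials on a Grassmannian. Over $\C$, Theorem~B also gives the case
$\SU(n)$, $n\ge3$, of Bergman's question, left open in \cite{Thom}; see
Remark~\ref{rem:compact}.

The use of large Steinberg modules as a substitute for complete reducibility
goes back to W.~J. Haboush \cite{Haboush}. Restriction to a reductive
subgroup behaves well for Donkin pairs \cite{vdK,HM}, where good filtrations
are preserved, but Proposition~E has to deal with arbitrary pairs. Our
treatment of nonreduced groups uses the relation between Frobenius
neighbourhoods and truncated symmetric algebras, which also underlies
\cite{PR}.

\medskip

Section~\ref{sec:lattices} constructs the positive measure, and
Section~\ref{sec:characters} deduces Proposition~D.
Section~\ref{sec:steinberg} proves Proposition~E and is independent of the
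two preceding sections. Theorems~A and~C are proved in
Section~\ref{sec:amalgams}. Section~\ref{sec:bases} contains the proof of
Theorem~B and some open problems.

\medskip

\noindent\textbf{AI declaration.} This paper, including its proofs, was
written by an AI system.

\section{Positive measures with matching projections}\label{sec:lattices}

\subsection{Diagrams of lattices}

We need a setting that is stable under passing to fibres. A \emph{diagram of
dimension $n$} consists of a finite oriented graph, in which loops and
multiple edges are allowed, and the following data.
\begin{itemize}
\item For each vertex $v$, a coset $X_v$ of a full lattice $\Gamma_v$ in an
$n$-dimensional Euclidean space $E_v$. The inner product is rational on
$\Gamma_v$.
\item For each edge $e$, a torsor $Y_e$ under a finitely generated abelian
group $\Gamma_e$, a Euclidean space $E_e$, and an affine map
$Y_e\to E_e$, $y\mapsto\bar y$. This map has finite fibres, and its image is
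a coset of a full lattice.
\item For each edge $e$ with endpoints $e^\pm$, surjective affine maps
$a_e^\pm:X_{e^\pm}\to Y_e$ and linear isometric embeddings
$i_e^\pm:E_e\to E_{e^\pm}$ with $\overline{a_e^\pm(x)}=(i_e^\pm)^*x$.
\end{itemize}
We require that the kernels $K_e^\pm$ of the linear parts
$\Gamma_{e^\pm}\to\Gamma_e$ have the same covolume in their spans.

For a finitely supported real function $c=(c_v)$ on $\bigsqcup X_v$, put
\[
 \Phi c=\bigl((a_e^+)_*c_{e^+}-(a_e^-)_*c_{e^-}\bigr)_e,
\]
where the direct image is given by summation over fibres. This is a finitely
supported function on $\bigsqcup Y_e$. We write $\|\cdot\|$ for the
$\ell^1$-norm. A function has \emph{radius at most $r$} if it is supported
where $|x|\le r$, respectively $|\bar y|\le r$.

\begin{proposition}\label{prop:positive}
For every diagram of dimension $n$ there is a constant $C$ with the following
property. If $r\ge3$ and $D\in\im\Phi$ has radius at most $r$, then
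$D=\Phi c$ for some $c\ge0$ of radius at most $Cr$ with
\[
 \|c\|\le\exp\bigl(C(\log r)^n\bigr)\|D\|.
\]
\end{proposition}

Only the existence of $c$ is used later. The estimates are needed for the
induction.

\begin{proof}
We argue by induction on $n$. Steps 1--3 concern the case $n\ge1$.

\smallskip\noindent\emph{Step 1: a finite family of subspaces.}
Call $s\subseteq E_v$ rational if it is spanned by its intersection with the
dual lattice $\Gamma_v^*$. Its \emph{height} is the covolume of
$s\cap\Gamma_v^*$. There are finitely many rational subspaces of bounded
height. Since $a_e^\pm$ is onto, $i_e^\pm$ identifies the dual of the lattice
in $E_e$ with $i_e^\pm(E_e)\cap\Gamma_{e^\pm}^*$. Thus the partial isometry
$i_e^-(i_e^+)^{-1}$ preserves rationality and heights.

Let $\cS_v$ consist of $0$ and the nonzero rational subspaces $s$ of height
at most $h_{\dim s}$. We choose $h_n,h_{n-1},\ldots,h_1$, in this order, so
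large that each $\cS_v$ contains $E_v$ and the subspaces $i_e^\pm(E_e)$ of
$E_v$, and is closed under intersection. This is possible because the
intersection of two incomparable subspaces has smaller dimension than either.
The families $\cS_{e^+}$ and $\cS_{e^-}$ induce the same family $\cS_e$ of
subspaces of $E_e$. Fix $\kappa\ge1$ such that
\begin{equation}\label{eq:kappa}
 \dist(x,s\cap s')\le\kappa\max\{\dist(x,s),\dist(x,s')\}
 \qquad(x\in E_v,\ s,s'\in\cS_v).
\end{equation}

\smallskip\noindent\emph{Step 2: local diagrams.}
Form a new graph. Its vertices are the triples $(v,s,z)$ with
$0\ne s\in\cS_v$ and $z\in\pr_sX_v$, where $\pr_s$ is the orthogonal
projection. Its edges are the triples $(e,s,z)$ with $0\ne s\in\cS_e$ and
$z\in\pr_s\overline{Y_e}$. The endpoints of such an edge are
$(e^\pm,i_e^\pm s,i_e^\pm z)$. Along a path, the pair $(s,z)$ is transported
by an isometry between two of the lattices $s\cap\Gamma_v^*$. There are
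finitely many such isometries, so the connected components have bounded size.

Each component $O$ carries a diagram of dimension $n-\dim s<n$. To $(v,s,z)$
we attach the fibre $\{x\in X_v:\pr_sx=z\}$, translated by $-z$ into
$s^\perp$. To $(e,s,z)$ we attach the fibre $\{y\in Y_e:\pr_s\bar y=z\}$,
with the map $y\mapsto\bar y-z$. The preimage of an edge fibre under
$a_e^\pm$ is exactly the corresponding vertex fibre. In particular, the
kernels $K_e^\pm$ are unchanged.

Only finitely many diagrams arise in this way, up to isomorphism. Indeed,
each translated vertex fibre is one of the finitely many cosets of
$\Gamma_v\cap s^\perp$ in $\pr_{s^\perp}X_v$. Given these cosets, an edge
amounts to an affine bijection between their quotients by $K_e^+$ and
$K_e^-$. Its linear part is prescribed, and it is itself prescribed modulo
torsion, which leaves finitely many choices. By induction, one constant $C_0$
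works for all the local diagrams, with the exponent $n-1$.

\smallskip\noindent\emph{Step 3: decreasing the radius.}
Put
\[
 \eta_0=1,\qquad \eta_d=\frac{\eta_{d-1}^2}{8\kappa^2(C_0+1)}
 \quad(1\le d\le n),\qquad r_0=\frac3{\eta_n},\qquad
 \theta=\sqrt{1-\eta_n^2}.
\]
Let $D=\Phi b$ have radius at most $r$, where $r\ge r_0$. Say that a subspace
$s$ in one of our families \emph{captures} a vector $x$ if
\[
 |\pr_sx|^2>(1-\eta_{\dim s}^2)r^2.
\]
The zero subspace captures nothing. If $|x|\le r$ and $s$ captures $x$, then
$\dist(x,s)<\eta_{\dim s}r$. If two incomparable subspaces $s,s'$ capture such
an $x$, and $d$ is the smaller of their dimensions, then \eqref{eq:kappa}
gives
\[
 |\pr_{s\cap s'}x|^2>\bigl(1-(1+\kappa^2)\eta_d^2\bigr)r^2
 \ge(1-\eta_{d-1}^2)r^2.
\]
So $s\cap s'$ captures $x$ too.

Call a triple \emph{active} if $|z|\le r$, the subspace $s$ captures $z$, and
no smaller member of the family captures $z$. This depends only on the
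component, and finitely many components are active. A point $y\in Y_e$ with
$|\bar y|\le r$ lies in the fibre of an active edge $(e,s,z)$ exactly when
$s$ is minimal among the subspaces capturing $\bar y$, and $z=\pr_s\bar y$.
Hence $y$ lies in at most one active fibre. It lies in one if
$|\bar y|>\theta r$, for then $E_e$ captures $\bar y$.

Let $O$ be an active component, with subspaces of dimension $d$, and let
$D_O$ be the restriction of $D$ to its edge fibres. In the local diagram,
$D_O$ is the image of the restriction of $b$, and it has radius at most
$\eta_dr$. So $-D_O$ is the image of some $c_O\ge0$ of radius at most
$C_0\eta_dr$, with $\|c_O\|\le\exp(C_0(\log r)^{n-1})\|D_O\|$. Translate the
pieces of all the $c_O$ back to the sets $X_v$ and add them. This gives a
function $c_1\ge0$ of radius at most $2r$ with
\[
 \|c_1\|\le\exp\bigl(C_0(\log r)^{n-1}\bigr)\|D\|.
\]

We claim that $D+\Phi c_1$ has radius at most $\theta r$. Consider the direct
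image of the piece at $(v,s,z)$ under a map $a_e^\pm$ with $e^\pm=v$, and put
$E=i_e^\pm(E_e)$. The terms with $s\subseteq E$ are those that occur in the
local diagrams. Their signed sum is $-\sum_OD_O$, which cancels $D$ on the
active fibres. If $s\not\subseteq E$, then $s\cap E$ is a smaller member of
$\cS_v$ and does not capture $z$. Therefore
\[
 \dist(z,s\cap E)^2\ge(\eta_{d-1}^2-\eta_d^2)r^2\ge\eta_{d-1}^2r^2/4,
\]
and $\dist(z,E)\ge\eta_{d-1}r/(2\kappa)$ by \eqref{eq:kappa}. For $x$ in the
support of this piece we obtain
\[
 |\pr_Ex|\le\Bigl(1-\frac{\eta_{d-1}^2}{8\kappa^2}\Bigr)r+C_0\eta_dr
 =(1-\eta_d)r\le\theta r.
\]
This proves the claim.

Let $I_0$ be the finite-dimensional space of elements of $\im\Phi$ of radius
at most $r_0$. Repeating the construction $O(\log r)$ times yields a constant
$C_1$ with the following property.
\begin{enumerate}[label=$(*)$]
\item If $r\ge3$ and $D\in\im\Phi$ has radius at most $r$, there is $c\ge0$
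of radius at most $2r$ with $D+\Phi c\in I_0$ and
$\|c\|\le\exp(C_1(\log r)^n)\|D\|$.
\end{enumerate}
For $n=0$, this holds with $I_0=\im\Phi$ and $c=0$.

\smallskip\noindent\emph{Step 4: Gaussians.}
By Poisson summation, the sum of $\exp(-|x|^2/L^2)$ over the fibre of
$a_e^\pm$ at $y$ is
\[
 \exp(-|\bar y|^2/L^2)\,
 \frac{(\sqrt\pi L)^{n-\dim E_e}}{\covol K_e^\pm}
 \bigl(1+O(\exp(-\delta L^2))\bigr)\qquad(L\to\infty),
\]
uniformly in $y$, for some $\delta>0$. The main term is the same for both
signs. Let $\gamma_L$ be the Gaussian truncated to $|x|\le L^2$. Then
$\Phi\gamma_L$ has radius at most $L^2$ and norm $O(\exp(-\delta'L^2))$ for
some $\delta'>0$. By $(*)$, there are $c_L\ge0$ such that
$\Phi(\gamma_L+c_L)$ lies in $I_0$ and tends to $0$.

Now let $D=\Phi b\in I_0$. Since $\gamma_L\to1$ pointwise, there is $t>0$
with $b+t\gamma_L\ge0$ for all large $L$. Thus $D$ is the limit of the
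elements $\Phi(b+t\gamma_L+tc_L)$ of the convex set
$I_0\cap\{\Phi c:c\ge0\}$. A dense convex subset of a finite-dimensional
space is the whole space. We may therefore choose nonnegative preimages for
the vectors of a basis of $I_0$ and for their negatives. It follows that each
$D'\in I_0$ has a nonnegative preimage of bounded radius and of norm
$O(\|D'\|)$. Together with $(*)$, applied to $-D$, this proves the
proposition.
\end{proof}

\subsection{Matching lists of weights}

Let $e_1,\ldots,e_m$ be the standard basis of $\Z^m$. Two surjective
homomorphisms $a^\pm:\Z^m\to Y$ form an \emph{isometric pair} if
\[
 \sum_i\lambda(a^+e_i)^2=\sum_i\lambda(a^-e_i)^2
 \qquad\text{for all }\lambda\in\Hom(Y,\Z).
\]

\begin{corollary}\label{cor:weights}
Given finitely many isometric pairs $a_j^\pm:\Z^m\to Y_j$, there is a list
$\omega_1,\ldots,\omega_N$ generating $\Z^m$ such that, for each $j$, the
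lists $(a_j^+\omega_i)_i$ and $(a_j^-\omega_i)_i$ agree up to order.
\end{corollary}

\begin{proof}
Take one vertex with $X=\Z^m$, and one loop for each pair. Give
$Y_j\otimes\R$ the inner product dual to the common quadratic form. Then the
adjoints of $a_j^\pm$ are isometric embeddings. Both kernels have covolume
$|(Y_j)_{\mathrm{tors}}|/\covol(\overline{Y_j})$, so we have a diagram.

Let $b$ be the indicator function of the standard basis.
Proposition~\ref{prop:positive} gives $c\ge0$ with $\Phi(b+c)=0$. These
equations have integer coefficients, so they have a nonnegative integer
solution with the same support as $b+c$. Use its values as multiplicities.
\end{proof}

\section{Hermitian positivity and matching characters}\label{sec:characters}

Fix finitely many isometric pairs $a_j^\pm:\Z^m\to Y_j$. Call a Laurent
polynomial $f\in\Z[\Z^m]$ \emph{matched} if $a_j^+f=a_j^-f$ in $\Z[Y_j]$ for
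all $j$. The matched polynomials form a ring, which is stable under inverting
all the variables. Our aim is to find a faithful character of $\GL_m$ in this
ring.

\subsection{A smooth Newton polytope}

\begin{lemma}\label{lem:polytope}
There is an $\fS_m$-invariant lattice polytope $P\subset\R^m$ of dimension
$m$, whose normal fan is smooth and refines the Weyl chambers, and a matched
symmetric Laurent polynomial $f$ with positive coefficients and support
$P\cap\Z^m$.
\end{lemma}

\begin{proof}
Add the pairs $(\mathrm{id},w)$, $w\in\fS_m$, to the given ones, and apply
Corollary~\ref{cor:weights}. Let $\omega:\Z^N\to\Z^m$ be the surjection
$e_i\mapsto\omega_i$. It sends every symmetric Laurent polynomial in $N$
variables to a matched symmetric one. Its dual identifies $\R^m$ with a
subspace $E\subseteq\R^N$, and $\Z^m$ with $E\cap\Z^N$.

Choose a finite $\fS_N$-stable arrangement of rational hyperplanes in $\R^N$,
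including the coordinate hyperplanes, such that $E$ and the walls of its Weyl
chambers are intersections of members of the arrangement. The associated fan
is the normal fan of a zonotope, hence projective. Functorial resolution of
singularities \cite[Theorem~3.36]{Kollar} is equivariant for
$(\C^*)^N\rtimes\fS_N$. It therefore gives a smooth projective
$\fS_N$-invariant refinement $\Sigma'$. This is the normal fan of a lattice
polytope $P'$, which we make invariant by taking the Minkowski sum of its
$\fS_N$-translates.

The normal fan $\Sigma$ of $P=\omega(P')$ consists of the cones of $\Sigma'$
that lie in $E$. So it is smooth and refines the Weyl chambers. Its toric
variety is a closed subvariety of that of $\Sigma'$, as one sees by extending
the generators of a cone to a basis of $E\cap\Z^N$ and then of $\Z^N$.
Replace $P'$ by a large multiple. By Serre vanishing, restriction of sections
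to this subvariety is then surjective, that is,
$\omega(P'\cap\Z^N)=P\cap\Z^m$. Let $f$ be the image of
$\sum_{\mu\in P'\cap\Z^N}x^\mu$.
\end{proof}

\subsection{Positivity on a group compactification}

We use the following form of \cite[Theorem~1]{CD}; compare
\cite[Theorem~2.1]{Thom}.

\begin{theorem}[Catlin--D'Angelo]\label{thm:CD}
Let $s_\alpha$ be finitely many holomorphic sections of a line bundle on a
compact complex manifold, and put
$R(x,y)=\sum c_{\alpha\beta}s_\alpha(x)\overline{s_\beta(y)}$ for a Hermitian
matrix $(c_{\alpha\beta})$. Assume that, in local trivializations,
\[
 R(x,x)>0,\qquad |R(x,y)|^2<R(x,x)R(y,y)\ \ (x\ne y),\qquad
 \mathrm i\partial\bar\partial\log R(x,x)>0.
\]
Then $R^n$ is a positive semidefinite kernel for all large $n$.
\end{theorem}

\begin{proposition}\label{prop:matched}
Some matched Laurent polynomial is the character of a representation of
$\GL_m(\C)$ that contains the standard representation.
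\end{proposition}

\begin{proof}
Take $P$ and $f$ from Lemma~\ref{lem:polytope}. Let $\lambda$ range over the
dominant weights in $P$, and let $V_\lambda$ be the irreducible
representation of $G=\GL_m(\C)$ with highest weight $\lambda$ and character
$s_\lambda$. The set of weights of $\bigoplus V_\lambda$ is $P\cap\Z^m$. Let
$X$ be the closure of $G$ in $\mathbb P(\bigoplus\End V_\lambda)$.

We first check that $X$ is smooth. Since the normal fan refines the Weyl
chambers, the vertices of $P$ are regular weights. In this case, by
\cite[\S9, Propositions~5 and~7 and the subsequent remark]{Timashev}, the
closed $(G\times G)$-orbits in $X$ correspond to the dominant vertices
$\lambda_0$, and each of them meets an open subset isomorphic to the product
of an affine space with $\operatorname{Spec}\C[S]$. Here $S$ is the monoid
generated by the elements $\mu-\lambda_0$ with $\mu\in P\cap\Z^m$. It is free
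because the normal fan is smooth. Thus the singular locus, which is closed
and invariant, contains no closed orbit and is empty.

Write $f=\sum c_\lambda s_\lambda$ with $c_\lambda\in\Z$. Using
$\U(m)$-invariant inner products on the $V_\lambda$, define kernels on
$\mathcal O_X(1)$ by
\[
 R(x,y)=\sum_\lambda c_\lambda\tr(x_\lambda y_\lambda^*),\qquad
 R_0(x,y)=\sum_\lambda\tr(x_\lambda y_\lambda^*).
\]
Then $R(g,h)=f(gh^*)$ for $g,h\in G$, where a symmetric polynomial is
evaluated on the eigenvalues of a matrix. For small $\varepsilon>0$, the
polynomial $f_1=f-\varepsilon\sum s_\lambda$ has nonnegative coefficients.
Hence $u\mapsto f_1(\exp u)$ is symmetric and convex on $\R^m$. Let
$\sigma(g)$ be the decreasing list of singular values of $g$. By the
inequalities of Weyl and Horn \cite[Chapters~II and~III]{Bhatia}, the
logarithms of the absolute values of the eigenvalues of $gh^*$ are majorized
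by $\log\sigma(g)+\log\sigma(h)$. Therefore
\[
 |f_1(gh^*)|\le f_1\bigl(\sigma(g)\sigma(h)\bigr)
 \le\sqrt{f_1(gg^*)\,f_1(hh^*)}.
\]
By continuity, $R-\varepsilon R_0$ is nonnegative on the diagonal and
satisfies the Cauchy--Schwarz inequality on all of $X$. For $R_0$-unit
vectors $x,y$ over $X$, it follows that $R(x,x)\ge\varepsilon$ and
\[
 \sqrt{R(x,x)R(y,y)}-|R(x,y)|\ge\varepsilon\bigl(1-|R_0(x,y)|\bigr).
\]
The right side is at least a constant times the square of the Fubini--Study
distance. This gives the strict inequality required in Theorem~\ref{thm:CD}.
It also shows that
\[
 x\longmapsto\log R(x,x)-\log|R(x,y)|^2+\log R(y,y)
\]
has a nondegenerate minimum at $y$. The middle term is pluriharmonic near
$y$, so the curvature hypothesis holds as well.

For large $n$, the kernel $f(uv^*)^n$ on $\U(m)$ is thus positive
semidefinite. So the class function $f^n$ has nonnegative Fourier
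coefficients. These are its coefficients in the basis $s_\lambda$, which are
integers. Hence $f^n$ is the character of a representation $U$. Its weights
generate $\Z^m$, so $U$ is faithful on $\U(m)$. The standard representation
therefore occurs in some $U^{\otimes a}\otimes(U^*)^{\otimes b}$, and the
character of this representation is matched.
\end{proof}

\subsection{Composition factors}

We write $\nabla(\lambda)$ for the induced module, or dual Weyl module, of
highest weight $\lambda$ over $k$. Its character is $s_\lambda$
\cite[II.5.11]{Jantzen}.

\begin{proof}[Proof of Proposition D]
We may assume that $H$ is smooth. There are finitely many diagonalizable
subgroups $D_j$ such that each semisimple element of $H$ is conjugate into
one of them. To see this, fix a maximal torus $T$. By
\cite[Theorem~7.5]{Steinberg}, every semisimple element is conjugate into
$N_H(T)$, and $N_H(T)/T$ is finite. Suppose that a coset of $T$ in $N_H(T)$
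contains a semisimple element $g$, and let $S$ be the identity component of
its centralizer in $T$. Since $g$ acts on $T$ with finite order,
$T=S\cdot\{tgt^{-1}g^{-1}:t\in T\}$. So every element of $Tg$ is conjugate
into $Sg$. The closed subgroup generated by $S$ and $g$ is diagonalizable.

Let $Y_j$ be the character group of $D_j$. The weights of $V$ and $W$ define
homomorphisms $a_j^\pm:\Z^m\to Y_j$. They are onto by faithfulness, and they
form an isometric pair because $Q_V=Q_W$. Let $\sum n_\lambda s_\lambda$ be
the character given by Proposition~\ref{prop:matched}, and put
$M=\bigoplus\nabla(\lambda)^{\oplus n_\lambda}$. This module is faithful, as
it contains $k^m$. The modules $M(V)$ and $M(W)$ are isomorphic over each
$D_j$. So every element of $H(k)$ has the same characteristic polynomial on
both, and the Brauer--Nesbitt theorem applies.
\end{proof}

\section{Steinberg modules and extensions}\label{sec:steinberg}

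For $p=0$, reductive groups are smooth and their modules are semisimple, so
Proposition~E is trivial. In this section we assume $p>0$. We will use that a
subgroup $H$ of a reductive linear algebraic group $G$ is reductive if and
only if $G/H$ is affine. For smooth $H$ this is proved in \cite{Richardson}.
The general case follows because $G/H_\red\to G/H$ is finite and surjective.

\subsection{A vanishing lemma}

Let $G$ be a product of general linear groups, and let $\rho$ be the weight
given by $(m-1,\ldots,1,0)$ on each factor $\GL_m$. The Steinberg module
$\St_r=\nabla((p^r-1)\rho)$ is also a Weyl module, and it is self-dual up to
a character. A \emph{good filtration} is a filtration with quotients of the
form $\nabla(\lambda)$. Tensor products of modules with good filtrations have
good filtrations, and $\Ext^1_G$ from a Weyl module to such a module vanishes
\cite[II.4]{Jantzen}.

For any finite-dimensional $G$-module $E$ and all large $r$, the module
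$\St_r\otimes E$ has a good filtration. Indeed, $(p^r-1)\rho+\nu$ is then
dominant for each weight $\nu$ of $E$, and one applies the tensor identity
and Kempf's vanishing theorem.

Suppose that a reductive group $H$ acts on a finitely generated commutative
algebra $R$, and compatibly on a finitely generated $R$-module $I$. By
\cite[Theorems~1.2 and~1.5]{TvdK}, $H^*(H,R)$ is a finitely generated algebra
and $H^*(H,I)$ is a noetherian module over it. In particular, $H^1(H,I)$ is a
finitely generated $R^H$-module.

\begin{lemma}\label{lem:vanishing}
Let $H,R,I$ be as above, with $H\subseteq G$. For all sufficiently large $r$,
\[
 H^1(H,I\otimes\St_r\otimes Y)=0
\]
for every finite-dimensional $G$-module $Y$ with a good filtration.
\end{lemma}

\begin{proof}
The algebra $C=\bigoplus_\lambda\nabla(\lambda)$ of functions on $G$ that are
invariant under right translation by a maximal unipotent subgroup is finitely
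generated \cite{Grosshans}. Put $N=I\otimes C\otimes C$. Then $H^1(H,N)$ is
finitely generated over $(R\otimes C\otimes C)^H$.

Since $G/H$ is affine, $k[G]$ is an injective $H$-module
\cite[I.4.12 and~I.5.13]{Jantzen}. Hence $H^1(H,N\otimes k[G])=0$. Cohomology
commutes with direct limits, so there is a finite-dimensional $G$-submodule
$Z\subseteq k[G]$, containing the constants, such that
\[
 H^1(H,N)\longrightarrow H^1(H,N\otimes Z)
\]
kills a finite set of generators. This map is linear over
$(R\otimes C\otimes C)^H$, so it is zero. Passing to direct summands, we find
that
\begin{equation}\label{eq:zero}
 H^1\bigl(H,I\otimes\St_r\otimes\nabla(\mu)\bigr)\longrightarrow
 H^1\bigl(H,I\otimes\St_r\otimes\nabla(\mu)\otimes Z\bigr)
\end{equation}
is zero for all $r$ and $\mu$.

On the other hand, for large $r$ we have
\[
 \Ext^1_G(\St_r\otimes Z/k,\St_r)=\Ext^1_G(\St_r,\St_r\otimes(Z/k)^*)=0.
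\]
So $\St_r\to\St_r\otimes Z$ splits, and \eqref{eq:zero} is injective for all
$\mu$. Its source therefore vanishes. The general case follows by induction
on the length of a good filtration.
\end{proof}

Put $M_r=\St_r\otimes(k\oplus k^m)$, a module for $\GL_m$. Both $M_r$ and its
dual have good filtrations. Any module $E\otimes(k\oplus k^m)$ with $E\ne0$
is faithful, since a point acting trivially on $E$ and on $E\otimes k^m$ acts
trivially on $k^m$. In particular, $M_r$ and $M_r\otimes M_r$ are faithful.

The Steinberg module of $\GL_m\times\GL_m$ is $\St_r\boxtimes\St_r$. Suppose
that $V,W$ are $m$-dimensional $H$-modules such that $V\oplus W$ is faithful.
Applying the lemma to $H\subseteq\GL_m\times\GL_m$, we obtain, for large $r$,
\begin{align}
 H^1\bigl(H,I\otimes\Hom(M_r(V),M_r(W))\bigr)&=0,\label{eq:lift}\\
 \Ext^1_H\bigl(M_r(V)\otimes M_r(W),\,M_r(V)\otimes M_r(W)\bigr)&=0.
 \label{eq:rigid}
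\end{align}

\subsection{Removing extensions}

Let $W_0$ be the direct sum of the composition factors of an $m$-dimensional
$H$-module $W$. A composition series places the image of $H$ in a parabolic
subgroup of $\GL_m$, and $W_0$ is given by the projection to a Levi factor.
Choose a cocharacter defining this parabolic subgroup and Levi factor. Its
weights give every $M(W)$ a filtration by $H$-submodules with associated
graded module $M(W_0)$. In particular, the composition factors of $M(W)$
depend only on those of $W$.

\begin{lemma}\label{lem:extensions}
Let $V,W$ be faithful $m$-dimensional modules for a reductive group $H$, with
the same composition factors. Then $M_r(V)^{\otimes2}\cong M_r(W)^{\otimes2}$
for all large $r$.
\end{lemma}

\begin{proof}
Both $M_r(V)\otimes M_r(V)$ and $M_r(V)\otimes M_r(W)$ have filtrations with
associated graded module $M_r(V)\otimes M_r(W_0)$. Since $V$ is faithful,
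\eqref{eq:rigid} applies to the pair $(V,W_0)$. So there are no nonsplit
extensions between the graded pieces, and both filtrations split. Thus
\[
 M_r(V)\otimes M_r(V)\cong M_r(V)\otimes M_r(W).
\]
By symmetry, the right side is also isomorphic to $M_r(W)\otimes M_r(W)$.
\end{proof}

\subsection{Nonreduced groups}

\begin{proof}[Proof of Proposition E]
By Lemma~\ref{lem:extensions}, it suffices to find a faithful $M$ for which
$M(V)$ and $M(W)$ have the same composition factors over $H$. Let $K(H)$ be
the Grothendieck ring of finite-dimensional $H$-modules, and let $J$ be the
kernel of restriction to $K(H_\red)$. The scheme $H/H_\red$ is finite, so
induction from $H_\red$ is exact and preserves finite dimensionality. By the
tensor identity, the class of any induced module annihilates $J$.

Embed $H$ in $\GL_m$ by means of $V$. Since $\GL_m/H_\red$ is affine, some
finite-dimensional $\GL_m$-module $Z$ contains a vector $z$ with
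scheme-theoretic stabilizer $H_\red$. For a power $q$ of $p$, put
\[
 \Theta=\Sym(Z^*)/(\ell^q:\ell\in Z^*),\qquad
 \Theta_z=\Sym(Z^*)/\bigl((\ell-\ell(z))^q:\ell\in Z^*\bigr).
\]
The orbit $Hz\cong H/H_\red$ is a finite scheme supported at $z$. For large
$q$ it lies in $\operatorname{Spec}\Theta_z$. Then
$\operatorname{Spec}\Theta_z$ is $H$-stable, because
$\ell(hy-z)^q=\ell(h(y-z))^q+\ell(hz-z)^q$.

We filter the $H$-module $\Theta_z$ in two ways. The filtration by degree has
associated graded module $\Theta(V)$. The filtration by powers of the
nilpotent ideal of $Hz$ has quotients that are equivariant coherent sheaves
on $H/H_\red$, and hence are induced from $H_\red$. Consequently
$[\Theta(V)]\,J=0$. After enlarging $Z$ and $q$, the same argument also gives
$[\Theta(W)]\,J=0$.

Put $M'=\Theta\otimes(k\oplus k^m)$, $x=[M'(V)]$ and $y=[M'(W)]$. Since $V$
and $W$ have the same composition factors over $H_\red$, we have $x-y\in J$.
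Hence $x(x-y)=y(x-y)=0$, and so $x^2=y^2$. The faithful module
$M=M'\otimes M'$ has the required property.
\end{proof}

\section{Norms and amalgams}\label{sec:amalgams}

\subsection{Reductive subgroups}

Two cocharacters of a maximal torus $T\subseteq A$ that are conjugate under
$A(k)$ are conjugate under $N_A(T)(k)$. Thus norms on $A$ correspond to the
positive definite forms on $X_*(T)\otimes\R$ that are invariant under this
normalizer. We call a norm \emph{rational} if its values are rational.

\begin{lemma}\label{lem:realize}
Every rational norm $Q$ on a group $A$ has a positive integer multiple that
is the trace form of a faithful module.
\end{lemma}

\begin{proof}
Let $V_0$ be faithful. Then $Q-\varepsilon Q_{V_0}$ is a rational norm for
small rational $\varepsilon>0$. So it suffices to write each rational norm as
a nonnegative rational combination of trace forms.

If $A$ is smooth and connected, we may divide by its unipotent radical. Then
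$X_*(T)\otimes\Q$ is the $Q$-orthogonal sum of a central part and of one part
for each simple factor. On each of the latter, $Q$ is a positive rational
multiple of the trace form of the adjoint module of that factor. On the
central part, $Q$ is a positive rational combination of squares of characters
of $A$.

If $A$ is smooth, induction from $A^0$ replaces a trace form by the sum of
its $A/A^0$-conjugates, and this multiplies $Q$ by $[A:A^0]$. Finally, if $A$
is not smooth, the $s$-th Frobenius twist of an $A_\red$-module extends to
$A$ for large $s$. Twisting multiplies the trace form by $p^{2s}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Given an amalgam in $\GL_d$, the trace forms of the two embeddings are norms
that agree on $H$.

Conversely, suppose that there are norms agreeing on $H$. Invariance and
agreement are linear conditions with rational coefficients, and positive
definiteness is an open condition. So we may assume that the norms are
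rational. Lemma~\ref{lem:realize} provides faithful modules $V$ of $A$ and
$W$ of $B$ with $Q_V=Q_W$ on $H$. After adding trivial summands, they have
the same dimension. Proposition~D gives a faithful $M$ such that $M(V)$ and
$M(W)$ have the same composition factors over $H_\red$. Proposition~E gives a
faithful $M'$ with $M'(M(V))\cong M'(M(W))$ over $H$. These are faithful
modules for $A$ and $B$, respectively.
\end{proof}

\subsection{Arbitrary subgroups}

\begin{proof}[Proof of Theorem C]
Put $G=A\times B$. An amalgam $\pi:A\to\GL_d$, $\tau:B\to\GL_d$ makes $\GL_d$
a test variety, with the action $(a,b)\cdot g=\pi(a)g\tau(b)^{-1}$. It
satisfies (i). If $(\lambda,\mu)$ has a fixed point in $\GL_d$, then
$\pi\circ\lambda$ and $\tau\circ\mu$ are conjugate. So the two trace forms
satisfy (ii).

Now assume (i) and (ii), and let $T$ be a maximal torus of $G$. For a test
variety $Z$, let $F(Z)$ be the set of cocharacters of $T$ with a fixed point
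in $Z$. Embedding $Z$ in a $G$-module shows that $F(Z)$ is the set of lattice
points in a finite union of rational subspaces. Such sets satisfy the
descending chain condition. Choose $Z$ as in (i) with $F(Z)$ minimal. For any
other test variety $Z'$, the product $Z\times Z'$ again satisfies (i), and
$F(Z\times Z')=F(Z)\cap F(Z')$. Hence every cocharacter of $G$ with a fixed
point in $Z$ is forced.

Replace $Z$ by the closure of the orbit of an $H$-fixed point $z$. Invariant
functions separate closed orbits, so $Z$ now contains exactly one closed
orbit. Write it as $G/L$. It is affine, so $L$ is reductive, though it need
not be smooth. By (i), $L$ meets both factors of $G$ trivially, and hence
embeds in $A$ and in $B$. Its cocharacters are forced. By (ii) and Theorem~A,
there are faithful modules $V$ of $A$ and $W$ of $B$ that are isomorphic over
$L$. We view both as $G$-modules.

Let $I\subseteq k[Z]$ be the ideal of the closed orbit. We can arrange that
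\[
 H^1\bigl(G,I\otimes\Hom(V,W)\bigr)=0.
\]
This is automatic for $p=0$. For $p>0$, replace $V$ and $W$ by $M_r(V)$ and
$M_r(W)$, and apply \eqref{eq:lift} to the group $G$. An $L$-isomorphism
$V\to W$ defines a $G$-equivariant map $G/L\to\Hom(V,W)$. By the vanishing
above, it extends to an equivariant map $\varphi:Z\to\Hom(V,W)$. The locus
where $\varphi$ is not invertible is closed and invariant, and it misses the
only closed orbit. It is therefore empty, and $\varphi(z)$ is an isomorphism
of $H$-modules.
\end{proof}

\begin{remark}\label{rem:hull}
Let $p=0$. Among the reductive subgroups of $G=A\times B$ that contain $H$,
choose $L$ with the least dimension, and then with the fewest components.
Then $A$ and $B$ have an amalgam over $H$ if and only if $L$ embeds in both
factors and they carry norms that agree on $L$.

Since $G/L$ is a test variety, it suffices to show that $L$ has a fixed point
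in every test variety $Z$. Let $z\in Z$ be fixed by $H$, and let $G/L'$ be
the closed orbit in the orbit closure of $(L,z)\in G/L\times Z$. Then $L'$ is
conjugate into $L$. By Luna's slice theorem \cite{Luna}, the orbit closure
maps equivariantly to $G/L'$, so $H$ is conjugate into $L'$. By minimality,
$L'$ is conjugate to $L$, and the claim follows. The group $L$ is a reductive
envelope of $H$, as studied by Y.~Andr\'e, B.~Kahn and P.~O'Sullivan
\cite{AK}.
\end{remark}

\section{Amalgamation bases and further questions}\label{sec:bases}

It remains to exclude the groups with a nontrivial unipotent radical. We do
this with elementary divisors, which attach cocharacters to unipotent
elements over a local field.

Put $F=k((t))$ and $\mathcal O=k[[t]]$. For an $n$-dimensional $H$-module $V$
and $h\in H(F)$, the matrix of $h$ can be written as
\[
 u\,\diag(t^{d_1},\ldots,t^{d_n})\,u',\qquad u,u'\in\GL_n(\mathcal O).
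\]
The list $d_V(h)=(d_1,\ldots,d_n)$ is unique up to order, and we also regard
it as a cocharacter of $\GL_n$. If $V$ is faithful, then $d_V(h)=0$ exactly
when $h\in H(\mathcal O)$. Note that a regular function on an affine variety
that is not locally constant has a pole at some $F$-point. To find one,
restrict the function to an irreducible curve on which it is nonconstant, and
pass to the smooth completion of that curve.

\begin{proof}[Proof of Theorem B]
If $H$ is finite, the condition in Theorem~A is empty. If $H$ is reductive
and $N_H(T)$ acts irreducibly, all norms on $H$ are proportional. Any norms
on $A$ and $B$ can then be rescaled to agree on $H$, and Theorem~A applies.

Conversely, let $H$ be an amalgamation base of positive dimension. Take
faithful modules $V,W$ of trivial determinant, and an amalgam $(\pi,\tau)$ of
$\SL(V)$ and $\SL(W)$ over $H$ in a general linear group. For these modules,
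the matrices $u,u'$ above can be chosen with determinant one. Computing the
elementary divisors of $\pi(h)=\tau(h)$ in two ways shows that the
cocharacters $\pi\circ d_V(h)$ and $\tau\circ d_W(h)$ have the same weights.
Embeddings do not change the kernel of a cocharacter, and all norms on a
special linear group are proportional. Hence there is $c>0$ such that
\begin{equation}\label{eq:divisors}
 \gcd d_V(h)=\gcd d_W(h),\qquad |d_W(h)|^2=c\,|d_V(h)|^2
 \qquad(h\in H(F)).
\end{equation}
Taking $W=V\oplus E\oplus E^*$, we obtain for every finite-dimensional
$H$-module $E$ a constant $c_E\ge0$ with
\begin{equation}\label{eq:proportional}
 |d_E(h)|^2=c_E\,|d_V(h)|^2\qquad(h\in H(F)).
\end{equation}

Suppose first that $H$ is reductive. Apply \eqref{eq:proportional} to
$h=\lambda(t)$ for cocharacters $\lambda$. We find that all trace forms on
$H$ are proportional. By Lemma~\ref{lem:realize}, so are all rational norms.
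These span the invariant quadratic forms on $X_*(T)\otimes\R$. The space of
such forms is thus one-dimensional, so the action of $N_H(T)$ is irreducible.

Now suppose that $H$ is not reductive. We claim that no normal subgroup $N$
of $H$ satisfies $0<\dim N<\dim H$. Otherwise, let $E$ be a faithful module
for $H/N$. A point of $N(F)$ outside $N(\mathcal O)$ gives $c_E=0$ in
\eqref{eq:proportional}. A point of $H(F)$ at which a matrix coefficient of
$E$ has a pole gives $c_E>0$. This proves the claim.

Applying the claim to the unipotent radical shows that $H^0$ is unipotent.
Applying it to the derived subgroup of $H^0$ shows that $H^0$ is commutative.
If $p>0$, applying it to the image of the $p$-th power map shows that $H^0$
has exponent $p$. Therefore $H^0\cong\Ga^n$ for some $n\ge1$
\cite[Theorem~3.4.7]{Springer}.

Let $E_i$ be the two-dimensional module on which $x\in\Ga^n$ acts by
$\left(\begin{smallmatrix}1&x_i\\0&1\end{smallmatrix}\right)$, and put
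\[
 V=\ind_{H^0}^H\bigoplus_iE_i,\qquad
 W=\ind_{H^0}^H\bigoplus_iE_i\otimes E_i.
\]
Both modules are faithful, since $E_i$ is a submodule of $E_i\otimes E_i$.
Add to each the inverse of its determinant, which is trivial on $H^0$. Apart
from trivial summands, $V$ restricts to $H^0$ as a sum of two-dimensional
modules $E$ of trivial determinant, and $W$ restricts as the sum of the
corresponding modules $E\otimes E$. If $d_E(h)=(a,-a)$, then
$d_{E\otimes E}(h)=(2a,0,0,-2a)$. For $h\in H^0(F)$ outside
$H^0(\mathcal O)$ we get $\gcd d_W(h)=2\gcd d_V(h)\ne0$, contrary to
\eqref{eq:divisors}.

Finally, the Weyl group of a connected reductive group acts irreducibly
exactly when the group is $\Gm$ or almost simple.
\end{proof}

\begin{remark}
Suppose that $H\subseteq A,B$ are defined over a field $k_0$ with algebraic
closure $k$. An amalgam over $k$ is defined over a finite extension of $k_0$,
and restriction of scalars gives an amalgam over $k_0$. For
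$k_0=\mathbb F_p$, it follows that the finite groups $A(\mathbb F_q)$ and
$B(\mathbb F_q)$ amalgamate over $H(\mathbb F_q)$ inside $\GL_d(\mathbb F_q)$,
with $d$ independent of $q$. This holds, for instance, whenever $H$ is almost
simple.
\end{remark}

\begin{remark}\label{rem:compact}
Let $A,B$ be compact Lie groups containing a compact connected simple Lie
group $H$. Theorem~B, applied to the complexifications, gives faithful
representations of $A$ and $B$ that are equivalent over $H$. They can be made
unitary, and are then unitarily equivalent over $H$. By Bergman's reduction
to Lie groups \cite[Section~1]{Bergman}, $H$ is an amalgamation base among
all compact groups. This includes $H=\SU(n)$ for all $n$.
\end{remark}

Theorems~A and~C together decide the amalgamation problem when either the
subgroup or both ambient groups are reductive. The criterion of Theorem~C
does not extend to the remaining case. Let $p=0$, and let $H=\Ga$ be the
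centre of the three-dimensional Heisenberg group $A$ and a root subgroup of
$B=\PGL_2$. Then $(A\times B)/H$ is a principal $B$-bundle over the affine
plane $A/H$. So it is affine, and both conditions hold.

Suppose that there were an amalgam. The matrix $e\ne0$ generating $H$ would
lie in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with even weights. Its
centralizer would be graded as $\mathfrak c_0\oplus\mathfrak c_2\oplus\cdots$.
Since $e$ is a commutator of two elements of this centralizer, it would lie
in $[\mathfrak c_0,\mathfrak c_2]$. As $f$ commutes with $\mathfrak c_0$,
this gives $\tr(fe)=0$, which is false. We are led to the following question.
\begin{quote}
Is there an algorithm that decides whether two linear algebraic groups over
$\overline\Q$ have an amalgam over a given common subgroup?
\end{quote}
We also do not know whether a nonreduced group with a nonreductive reduced
subgroup can be an amalgamation base among group schemes. Finally, our proofs
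give no useful bound on the dimension of an amalgam.

\end{document}
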